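\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{Theo}{Theorem}[section]
\newtheorem{Prop}[Theo]{Proposition}
\newtheorem{Lem}[Theo]{Lemma}
\newtheorem{Koro}[Theo]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Theo]{Definition}
\newtheorem{Rem}[Theo]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\Top}{top}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\St}{St}
\newcommand{\StHom}{\underline{\mathrm{Hom}}}
\newcommand{\StEnd}{\underline{\mathrm{End}}}
\newcommand{\ind}{\underline{\mathrm{ind}}}
\newcommand{\stmc}[1]{#1\mbox{\rm -\underline{mod}}}
\newcommand{\prj}[1]{#1\mbox{\rm -proj}}
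\newcommand{\opp}{^{\rm op}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\Se}{\mathbb{S}}
\newcommand{\G}{\mathcal{G}}

\begin{document}

\begin{center}
{\Large\bf Stable equivalences of centralizer matrix algebras: a short proof}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Li and Xi showed that the centralizer algebras of two square matrices over a field are stably equivalent exactly when the matrices are $S$-equivalent, and that the number of non-projective simple modules is preserved by any stable equivalence between such an algebra and an arbitrary one. We give a short proof of both statements over every field, using only textbook Auslander--Reiten theory. To each finite-dimensional algebra we attach a graph with marked vertices, which depends only on the stable module category. For the centralizer of a matrix this graph is a union of paths, and the positions of the marks record the exponents of the elementary divisors.
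\end{abstract}

{\footnotesize\tableofcontents}

\section{Introduction}

Two finite-dimensional algebras are stably equivalent if their module categories become equivalent modulo projective modules. Such an equivalence need not come from a bimodule, and it is usually hard to see which properties of an algebra it retains. A standard test is the following conjecture of Auslander and Reiten \cite[Conjecture (5), p.409]{ARS}.

\smallskip
(ARC) The number of isomorphism classes of non-projective simple modules is invariant under stable equivalence.

\smallskip
This article concerns \emph{centralizer matrix algebras}, that is, the algebras
$$S_n(c,R):=\{a\in M_n(R)\mid ac=ca\},$$
where $R$ is a field and $c\in M_n(R)$. Xi and Zhang \cite{XZ} proved (ARC) for stable equivalences between two algebras of this kind. Li and Xi classified them up to Morita and derived equivalence in \cite{LX1}, and up to stable equivalence in \cite{LX2}. The last classification is expressed by a condition on elementary divisors, called $S$-equivalence and recalled in Section \ref{sect3}. Our purpose is to give a simpler proof of their theorem.

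\begin{Theo}[{\cite[Theorem 1.1]{LX2}}]\label{main}
Let $R$ be any field, $c\in M_n(R)$ and $d\in M_m(R)$.

$(1)$ The algebras $S_n(c,R)$ and $S_m(d,R)$ are stably equivalent if and only if $c$ and $d$ are $S$-equivalent.

$(2)$ A finite-dimensional $R$-algebra that is stably equivalent to $S_n(c,R)$ has as many isomorphism classes of non-projective simple modules as $S_n(c,R)$.
\end{Theo}

The proof in \cite{LX2} first eliminates nodes \cite{MV1}, so that Mart\'inez-Villa's theorems on exact sequences and Frobenius parts \cite{MV2} apply. It then divides the blocks into four classes in order to show that blocks are preserved, and treats a single block by reduction to generators with two indecomposable summands. The converse implication is taken from a theorem of Liu and Xi \cite{LiuXi}. Part (2) is reduced, again through Frobenius parts, to the known case of Nakayama algebras.

Our argument replaces these reductions by one invariant and one computation. Uniqueness of minimal projective presentations of functors yields a marked graph $\G(B)$, defined for every algebra $B$ and preserved by every stable equivalence. Suppose that $f$ is irreducible and occurs in the minimal polynomial of $c$ with exponent $e\ge 2$, and let $V$ be the $f$-primary component of $R^n$. Then $f$ contributes to $\G(S_n(c,R))$ the path
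$$V/fV\;\mbox{---}\;V/f^2V\;\mbox{---}\;\cdots\;\mbox{---}\;V/f^{e-1}V,$$
in which $V/f^kV$ is marked precisely when $f^k$ is an elementary divisor of $c$. A path can be read in two directions, and these are the two alternatives in the definition of $S$-equivalence. Part (2) follows by counting the components of the same graph. The converse implication in (1) is proved directly, by Schanuel's lemma.

Several ideas come from earlier work. Studying stable equivalences through minimal presentations of functors is the method of Auslander and Reiten \cite{AR1}; Lemma \ref{pres} is a form of it, and we include the short proof. The use of modules presented by projective-injective modules goes back to \cite{MV2} and is central in \cite{LX2}. The two symmetries of the path occur, for the algebra $R[x]/(f^e)$, in \cite[Lemma 2.10]{LX1}. What we add is a choice of vertices that is insensitive to nodes, the test that detects the exponents, and the count of projective-injective modules by components.

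Section \ref{sect2} constructs the graph and proves a lemma on polynomials. Section \ref{sect3} recalls $S$-equivalence. Section \ref{sect4} computes the graph of a centralizer matrix algebra and proves Theorem \ref{main}.

\section{Preliminaries}\label{sect2}

This section collects the facts that are not specific to centralizer matrix algebras.

\subsection{Definitions and notation}

We fix a field $R$ and put $D:=\Hom_R(-,R)$. Algebras are finite-dimensional over $R$, and modules are finitely generated left modules. As in \cite{LX2}, equivalences of categories and isomorphisms of algebras are $R$-linear. Maps are composed from right to left, and modules are counted up to isomorphism.

Let $B$ be an algebra. We write $\prj{B}$ for the category of projective $B$-modules, and $\add(X)$ for the category of direct summands of finite direct sums of copies of $X$. The stable category $\stmc{B}$ has the morphism spaces $\StHom_B(X,Y)$ of homomorphisms modulo those that factor through a projective module. Let $\ind(B)$ be the set of isomorphism classes of indecomposable non-projective modules. An endomorphism of $X\in\ind(B)$ that factors through a projective module lies in $\rad\End_B(X)$. Hence $\stmc{B}$ is a Krull--Schmidt category whose indecomposable objects are given by $\ind(B)$, and a stable equivalence $F:\stmc{B}\to\stmc{C}$ induces a bijection $\ind(B)\to\ind(C)$, also denoted by $F$. For the same reason, a homomorphism starting at $X\in\ind(B)$ that is a split monomorphism in $\stmc{B}$ is a split monomorphism of modules.

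Put $(-)^*:=\Hom_B(-,B)$ and $\nu:=D(-)^*$. For $Z\in\ind(B)$, let $P_1(Z)\to P_0(Z)\to Z\to 0$ be a minimal projective presentation. We use three standard facts on the transpose $\Tr$ and on $\tau:=D\Tr$.

\begin{itemize}
\item[(F1)] $\Tr:\stmc{B}\to\stmc{B\opp}$ is a duality with quasi-inverse $\Tr$, and $P_0(Z)^*\to P_1(Z)^*\to\Tr Z\to 0$ is a minimal projective presentation. The module $\tau Z=\Ker(\nu P_1(Z)\to\nu P_0(Z))$ is indecomposable and non-injective, and $\nu P_1(Z)$ is its injective envelope \cite[IV.1]{ARS}.
\item[(F2)] $\Ext^1_B(X,\tau Z)\simeq D\StHom_B(Z,X)$, naturally in $X$. This is the Auslander--Reiten formula \cite{AR3}.
\item[(F3)] If $Q$ is indecomposable, projective-injective and not simple, then $\tau(Q/\soc Q)\simeq\rad Q$ \cite[V.5.5]{ARS}.
\end{itemize}

Finally, let $q:Y_1\to Y_0$ be a morphism in $\stmc{B}$. An exact sequence of functors
$$\StHom_B(-,Y_1)\stackrel{q_*}{\lra}\StHom_B(-,Y_0)\lra G\lra 0$$
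is a \emph{minimal presentation} of $G$ if the following hold in $\stmc{B}$ for all $X\in\ind(B)$:
\begin{itemize}
\item[(a)] no split monomorphism $X\to Y_0$ factors through $q$;
\item[(b)] no split monomorphism $s:X\to Y_1$ satisfies $qs=0$.
\end{itemize}
In this case $G$ determines $Y_0$ and $Y_1$ up to isomorphism in $\stmc{B}$. Indeed, if two such sequences are evaluated at the direct sum $Y$ of their four objects, they become minimal projective presentations of the same right $\StEnd_B(Y)$-module $G(Y)$.

\subsection{Stable equivalences and marked graphs}

In this subsection $B$ and $C$ are arbitrary algebras. For $Z\in\ind(B)$, put
$$\Se Z:=\Img\big(\nu P_1(Z)\to\nu P_0(Z)\big).$$
(For a self-injective algebra this is the usual Serre functor $\Omega^{-1}\tau$.) There is an exact sequence
\begin{equation}\label{ses}
0\lra\tau Z\lra\nu P_1(Z)\stackrel{q}{\lra}\Se Z\lra 0.
\end{equation}

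\begin{Lem}\label{pres}
For $Z\in\ind(B)$, there is a minimal presentation
$$\StHom_B(-,\nu P_1(Z))\stackrel{q_*}{\lra}\StHom_B(-,\Se Z)\lra D\StHom_B(Z,-)\lra 0.$$
\end{Lem}

\begin{proof}
Since $q$ is surjective, we have:
\begin{itemize}
\item[$(*)$] a map to $\Se Z$ that factors through a projective module has the form $qt$, where $t$ factors through a projective module.
\end{itemize}
As $\nu P_1(Z)$ is injective, the cokernel of $\Hom_B(-,q)$ is $\Ext^1_B(-,\tau Z)$. By $(*)$, this is also the cokernel of $\StHom_B(-,q)$. So (F2) gives the exact sequence.

Let $X\in\ind(B)$. If a split monomorphism $s:X\to\Se Z$ factors through $q$ in $\stmc{B}$, then $s=qt$ for some homomorphism $t$, by $(*)$. Thus $t(X)\ne 0$ and $t(X)\cap\tau Z=0$. This is impossible, because $\nu P_1(Z)$ is the injective envelope of $\tau Z$. So (a) holds.

If a split monomorphism $s:X\to\nu P_1(Z)$ satisfies $qs=0$ in $\stmc{B}$, then by $(*)$ we can change $s$ within its stable class so that $qs=0$ as a homomorphism. Then $s(X)$ is a direct summand of $\nu P_1(Z)$ contained in $\tau Z$. It is therefore a nonzero injective direct summand of $\tau Z$, contrary to (F1). So (b) holds.
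\end{proof}

\begin{Def}\label{graph}
The \emph{marked graph} $\G(B)$ is defined as follows.

$(1)$ Its vertices are the $Z\in\ind(B)$ such that $P_0(Z)$ is injective and $\nu P_1(Z)$ is projective.

$(2)$ Two distinct vertices are joined by an edge if, in $\stmc{B}$, there is a nonzero morphism from one of them to the other that factors through no third vertex.

$(3)$ A vertex $Z$ is \emph{marked} if $\StHom_B(\Se Z,Z)=0$.
\end{Def}

The non-projective simple $B$-modules correspond to the non-simple indecomposable projective $B$-modules. Let $\alpha(B)$ be the number of the latter that are not injective, and $\beta(B)$ the number of those that are injective.

\begin{Koro}\label{inv}
A stable equivalence $F:\stmc{B}\to\stmc{C}$ induces an isomorphism $\G(B)\simeq\G(C)$ of marked graphs. Moreover, $\alpha(B)=\alpha(C)$.
\end{Koro}

\begin{proof}
Let $Z\in\ind(B)$. The equivalence $F$ carries a minimal presentation of $D\StHom_B(Z,-)$ to one of $D\StHom_C(FZ,-)$. By Lemma \ref{pres} and uniqueness,
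\begin{equation}\label{one}
F(\Se Z)\simeq\Se(FZ)\quad\mbox{and}\quad F(\nu P_1(Z))\simeq\nu P_1(FZ)\quad\mbox{in }\stmc{C}.
\end{equation}
Apply the second isomorphism to the equivalence $F':=\Tr F\Tr:\stmc{B\opp}\to\stmc{C\opp}$ and the module $\Tr Z$. Since $\nu P_1(\Tr Z)\simeq DP_0(Z)$ by (F1), we obtain
\begin{equation}\label{two}
F'(DP_0(Z))\simeq DP_0(FZ)\quad\mbox{in }\stmc{C\opp}.
\end{equation}
Now $Z$ is a vertex if and only if $\nu P_1(Z)$ and $DP_0(Z)$ are zero in their stable categories. So $Z$ is a vertex if and only if $FZ$ is. Edges correspond by definition, and marks correspond by \eqref{one}.

An indecomposable projective $B$-module $Q$ is a summand of some $P_0(Z)$ if and only if it is not simple. Indeed, if $Q$ is not simple, take $Z=\Top Q$; and a simple summand of $P_0(Z)$ would be a projective quotient of $Z$. Hence $\alpha(B)$ is the number of indecomposable objects of $\stmc{B\opp}$ that are summands of $DP_0(Z)$ for some $Z\in\ind(B)$. By \eqref{two}, it equals $\alpha(C)$.
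\end{proof}

The next lemma will allow us to compute $\beta(B)$.

\begin{Lem}\label{prinj}
Let $Q$ be a non-simple indecomposable projective-injective $B$-module. Then $Z_Q:=Q/\soc Q$ is a vertex of $\G(B)$. For $X\in\ind(B)$, we have $\StHom_B(Z_Q,X)\ne 0$ if and only if $Q$ is a direct summand of $P_0(X)$.
\end{Lem}

\begin{proof}
Being a nonzero proper quotient of $Q$, the module $Z_Q$ lies in $\ind(B)$, and $P_0(Z_Q)=Q$. Further, $P_1(Z_Q)$ is the projective cover of the simple module $\soc Q$, so $\nu P_1(Z_Q)\simeq Q$. Thus $Z_Q$ is a vertex. By \eqref{ses} and (F3), $\Se Z_Q$ is a quotient of $Q$ of length one, that is, $\Se Z_Q\simeq\Top Q$. Lemma \ref{pres} now gives
$$D\StHom_B(Z_Q,X)\simeq\StHom_B(X,\Top Q)=\Hom_B(X,\Top Q).$$
The last equality holds because a nonzero map $X\to\Top Q$ that factors through a projective module would lift to a surjection $X\to Q$. The assertion follows.
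\end{proof}

\subsection{Quotients of polynomial algebras}

The graph will give us the residue field of $R[x]/(f^e)$ and the exponent $e$. These determine the algebra.

\begin{Lem}\label{res}
Let $f,g\in R[x]$ be irreducible. If $R[x]/(f)\simeq R[x]/(g)$, then $R[x]/(f^e)\simeq R[x]/(g^e)$ for all $e\ge 1$.
\end{Lem}

\begin{proof}
By symmetry we may assume that the derivatives satisfy $g'\ne 0$ or $f'=g'=0$. Choose $u\in R[x]$ such that $x\mapsto u$ induces an isomorphism $R[x]/(g)\to R[x]/(f)$. Thus, for $w\in R[x]$, we have $g\mid w$ if and only if $f\mid w(u)$. We claim that $u$ can be chosen with $f^2\nmid g(u)$.

If $g'\ne 0$, then $f\nmid g'(u)$. Since $g(u+f)\equiv g(u)+g'(u)f\pmod{f^2}$, one of $u$ and $u+f$ has the required property. If $f'=0$, use surjectivity to find $v,h\in R[x]$ with $v(u)=x+fh$. By Taylor's formula, $f(v(u))\equiv f\pmod{f^2}$. In particular, $g\mid f(v)$. So $g(u)$ divides $f(v(u))$, which is not divisible by $f^2$. This proves the claim.

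For such a $u$, the kernel of $R[x]\to R[x]/(f^e)$, $x\mapsto u$, contains $g^e$ but not $g^{e-1}$, and so equals $(g^e)$. As $\deg f=\deg g$, the induced embedding is an isomorphism.
\end{proof}

\begin{Rem}
The separable case of Lemma \ref{res} and the lifting criterion $f^2\nmid g(u)$ can be found in \cite{Ma}. The corresponding step in \cite[Lemma 2.10]{LX2} uses an $R$-subalgebra of $R[x]/(f^e)$ isomorphic to $R[x]/(f)$. For inseparable $f$ this need not exist (see also \cite[Section 4.2]{HLZ}): over $R=\mathbb{F}_p(t)$, the polynomial $f=x^p-t$ has no root in $R[x]/(f^2)$. The proof above does not need such a subalgebra.
\end{Rem}

\section{The $S$-equivalence relation on square matrices}\label{sect3}

In this section we recall the relation that appears in Theorem \ref{main}.

Let $c\in M_n(R)$ have minimal polynomial $f_1^{e_1}\cdots f_r^{e_r}$, with distinct monic irreducible $f_i$. Put
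$$\mathcal{R}_c:=\{f_i^{e_i}\mid e_i\ge 2\},\qquad P_c(f_i^{e_i}):=\{t\ge 1\mid f_i^t\mbox{ is an elementary divisor of }c\}.$$
For a finite set $T$ of positive integers with maximum $e$, put $\mathcal{J}_T:=\{e\}\cup\{e-t\mid t\in T,\ t<e\}$. The operation $T\mapsto\mathcal{J}_T$ is an involution.

\begin{Def}[{\cite[Definition 3.1]{LX2}}]\label{sequ}
Two square matrices $c$ and $d$ over $R$ are \emph{$S$-equivalent} if some bijection $\pi:\mathcal{R}_c\to\mathcal{R}_d$ satisfies, for every $h\in\mathcal{R}_c$,

(S1) $R[x]/(h)\simeq R[x]/(\pi(h))$ as $R$-algebras;

(S2) $P_c(h)$ equals $P_d(\pi(h))$ or $\mathcal{J}_{P_d(\pi(h))}$.
\end{Def}

We say that a module over $A=R[x]/(f^e)$, with $f$ irreducible, has \emph{type} $T$ if $T$ is the set of lengths of its indecomposable direct summands. These summands are then the modules $A/f^tA$ with $t\in T$. Let $x$ act on $R^n$ by $c$. The $f_i$-primary component $V_i$ of $R^n$ is a module of type $P_c(f_i^{e_i})$ over $A_i:=R[x]/(f_i^{e_i})$, and
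\begin{equation}\label{blocks}
S_n(c,R)=\End_{R[x]}(R^n)=\prod_{i=1}^r\End_{A_i}(V_i).
\end{equation}
The factors with $e_i=1$ are simple algebras, so their stable categories are zero. The other factors are indexed by $\mathcal{R}_c$.

\section{Stable equivalences of centralizer matrix algebras}\label{sect4}

We first study one factor of \eqref{blocks} and then prove the theorem. In Subsections \ref{sect4.1} and \ref{sect4.2}, let $f$ be monic and irreducible, $e\ge 2$ and $A:=R[x]/(f^e)$. Let $V$ be an $A$-module of type $T$ with $e\in T$, and put $\Lambda:=\End_A(V)$. Then $V$ is a left $\Lambda$-module, and $A$ acts on it through the center of $\Lambda$. Since an indecomposable $A$-module is determined by its dimension, $DX\simeq X$ for every $A$-module $X$.

\subsection{The marked graph of a block}\label{sect4.1}

\begin{Prop}\label{path}
Put $Z_k:=V/f^kV$ for $0<k<e$.

$(1)$ The vertices of $\G(\Lambda)$ are the $e-1$ modules $Z_k$, and $\Se Z_k\simeq f^kV$.

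$(2)$ $\StHom_\Lambda(Z_k,Z_l)\ne 0$ for all $k$ and $l$, and $\StEnd_\Lambda(Z_1)\simeq\StEnd_\Lambda(Z_{e-1})\simeq R[x]/(f)$.

$(3)$ $Z_k$ and $Z_l$ are joined by an edge if and only if $|k-l|=1$.

$(4)$ $Z_k$ is marked if and only if $k\in T$.
\end{Prop}

\begin{proof}
(1) The duality $\Hom_A(-,V):\add({}_AV)\to\prj{\Lambda}$ sends $A$ to $V$ and $V$ to $\Lambda$. Hence ${}_\Lambda V$ is indecomposable projective with $\End_\Lambda(V)=A$, and
$$\nu V\simeq D\Hom_A(V,A)\simeq D\Hom_A(V,DA)\simeq V.$$
So ${}_\Lambda V$ is also injective. It is faithful, so $\Lambda$ embeds in a power of $V$, and every projective-injective $\Lambda$-module lies in $\add({}_\Lambda V)$. As $\nu V\simeq V$, a projective module $P$ has $\nu P$ projective if and only if $P\in\add({}_\Lambda V)$. The vertices are therefore the $Z\in\ind(\Lambda)$ with $P_0(Z),P_1(Z)\in\add({}_\Lambda V)$.

A homomorphism between powers of ${}_\Lambda V$ is a matrix over $A$. Row and column operations make it diagonal, with powers of $f$ as entries. So every vertex is one of the $Z_k$. Conversely, $Z_k$ is a nonzero proper quotient of $V$ with minimal presentation $f^k:V\to V$, and so is a vertex. The $Z_k$ have distinct dimensions. Since $\nu$ commutes with multiplication by the central element $f^k$, we get $\Se Z_k\simeq f^kV$.

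\smallskip
(2) As $V$ is projective, $\Hom_\Lambda(V,Z_l)=A/f^lA$. Also, a map to $Z_l$ factors through a projective module if and only if it lifts to $V$. Hence, for every $\Lambda$-submodule $U$ of $V$,
\begin{equation}\label{hom}
\StHom_\Lambda(V/U,Z_l)=\frac{\{a\in A\mid aU\subseteq f^lV\}}{f^lA+\{a\in A\mid aU=0\}},
\end{equation}
where $a$ stands for the map induced by multiplication by $a$. Take $U=f^kV$. Since $A$ is a summand of ${}_AV$, we obtain
\begin{equation}\label{homkl}
\StHom_\Lambda(Z_k,Z_l)=f^{\max(0,\,l-k)}A\,\big/\,f^{\min(l,\,e-k)}A,
\end{equation}
and composition is induced by multiplication in $A$. This gives (2), because $\max(0,l-k)<\min(l,e-k)$.

\smallskip
(3) If $j$ lies strictly between $k$ and $l$, in either order, then
$$\max(0,l-k)=\max(0,j-k)+\max(0,l-j).$$
By \eqref{homkl}, every morphism $Z_k\to Z_l$ then factors through $Z_j$. So there is no edge when $|k-l|\ge 2$. Now let $l=k-1$. For $j\ne k,l$ we have $j>k$ or $l>j$, so every composite $Z_k\to Z_j\to Z_l$ is given by an element of $fA$. Thus the nonzero morphism $Z_k\to Z_l$ given by $1$ factors through no third vertex.

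\smallskip
(4) In \eqref{hom}, take $l=k$ and $U=\{v\in V\mid f^kv=0\}$, so that $V/U\simeq\Se Z_k$. Since $U\supseteq f^{e-k}V$, the equation $aU=0$ forces $a\in f^kA$. Therefore $\StHom_\Lambda(\Se Z_k,Z_k)$ is an ideal of $A/f^kA$. It is nonzero if and only if it contains $f^{k-1}$, that is, if and only if
$$f^{k-1}U\subseteq f^kV.$$
This inclusion can be tested on each summand $A/f^tA$ in a decomposition of ${}_AV$. For $t<k$ it holds, since the left side is zero. For $t>k$ it holds, since the left side is generated by $f^{t-1}$. For $t=k$ it fails, since the right side is zero and the left side is not. So $\StHom_\Lambda(\Se Z_k,Z_k)=0$ exactly when $k\in T$.
\end{proof}

\subsection{Stable equivalences between endomorphism algebras}\label{sect4.2}

We next realize the reflection of the path by a stable equivalence. The statement is a special case of a theorem of Liu and Xi \cite{LiuXi}, and the bimodule $N$ below is the usual syzygy bimodule, which also appears in \cite[Section 2.3]{LX2}. We give a direct proof.

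\begin{Prop}\label{reflect}
If $W$ is an $A$-module of type $T$ or $\mathcal{J}_T$, then $\End_A(V)$ and $\End_A(W)$ are stably equivalent.
\end{Prop}

\begin{proof}
We describe stable categories by presentations, as in \cite[IV.1]{ARS}. For an additive $R$-category $\mathcal{A}$, let $\St(\mathcal{A})$ be the following category. Its objects are the morphisms $u:X_1\to X_0$ of $\mathcal{A}$. The morphisms from $u$ to $u':X_1'\to X_0'$ are the pairs $(g_1,g_0)$ with $g_0u=u'g_1$, modulo the pairs with $g_0u=u'hu$ for some $h:X_0\to X_1'$. An additive functor $\mathcal{A}\to\mathcal{A}'$ induces a functor $\St(\mathcal{A})\to\St(\mathcal{A}')$, and $u$ is a zero object if $u=uhu$ for some $h$.

Taking cokernels gives an equivalence $\St(\prj{\Lambda})\simeq\stmc{\Lambda}$. Indeed, all modules and homomorphisms arise from projective presentations. The map of cokernels induced by $(g_1,g_0)$ factors through a projective module if and only if it lifts to $X_0'$, that is, if and only if $(g_0-u'h)u=0$ for some $h$. Since $\Hom_A(D(-),V):\add({}_AV)\to\prj{\Lambda}$ is an equivalence, we get
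$$\stmc{\End_A(V)}\simeq\St(\add({}_AV)),$$
and likewise for $W$. If $W$ has type $T$, then $\add({}_AV)=\add({}_AW)$ and we are done.

Let $W$ have type $\mathcal{J}_T$. We regard $A$-$A$-bimodules as modules over $E:=A\otimes_RA=A[y]/(f(y)^e)$. The kernel of the multiplication $E\to A$ is $N:=(y-x)E$. In $A[y]$ we have $f(y)^e=(y-x)\,p(y)$, and both factors are monic, hence not zero divisors. So the kernel of $y-x:E\to N$ is $pE\simeq E/N\simeq A$. This gives exact sequences of bimodules
$$0\lra N\lra E\lra A\lra 0\quad\mbox{and}\quad 0\lra A\lra E\lra N\lra 0.$$
The first splits as a sequence of right $A$-modules. Thus $N_A$ is free, and for every $A$-module or bimodule $X$ there is an exact sequence
\begin{equation}\label{syz}
0\lra N\otimes_AX\lra A\otimes_RX\lra X\lra 0.
\end{equation}
Put $\Phi:=N\otimes_A-$. By \eqref{syz}, $\Phi(A/f^tA)$ is the direct sum of $A/f^{e-t}A$ and a free module. So $\Phi$ maps each of $\add({}_AV)$ and $\add({}_AW)$ into the other.

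For $X=N$, the middle term of \eqref{syz} is a free $E$-module $E^s$. Schanuel's lemma yields an isomorphism of bimodules $(N\otimes_AN)\oplus E\simeq A\oplus E^s$. Hence
$$\Phi^2(u)\oplus(A\otimes_Ru)\simeq u\oplus(A\otimes_Ru)^s,$$
naturally in $u$, both in $\St(\add({}_AV))$ and in $\St(\add({}_AW))$. Here $A\otimes_Ru$ is a zero object: there is an $R$-linear map $h$ with $u=uhu$, and $A\otimes_Rh$ is $A$-linear. So $\Phi$ induces mutually quasi-inverse equivalences between these two categories.
\end{proof}

\subsection{Comparing marked graphs: Proof of Theorem \ref{main}}

There are no nonzero morphisms between modules over different factors of \eqref{blocks}. By Proposition \ref{path}, $\G(S_n(c,R))$ is therefore a disjoint union of paths, one for each $f^e\in\mathcal{R}_c$. The path of $f^e$ has $e-1$ vertices, and its $k$-th vertex is marked if and only if $k\in P_c(f^e)$.

\medskip
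\noindent{\bf Proof of Theorem \ref{main}.}
(1) Suppose that $S_n(c,R)$ and $S_m(d,R)$ are stably equivalent. By Corollary \ref{inv}, the equivalence induces an isomorphism of their marked graphs, and so a bijection $\pi:\mathcal{R}_c\to\mathcal{R}_d$ between the components. Corresponding paths have equally many vertices, so $\pi(f^e)=g^e$ for an irreducible polynomial $g$. The isomorphism between the two paths is either $k\mapsto k$ or $k\mapsto e-k$. Comparing marks, we get $P_c(f^e)=P_d(g^e)$ in the first case and $P_c(f^e)=\mathcal{J}_{P_d(g^e)}$ in the second. This is (S2). In both cases end vertices go to end vertices. Comparing their stable endomorphism algebras gives $R[x]/(f)\simeq R[x]/(g)$, by Proposition \ref{path}(2). Now Lemma \ref{res} gives (S1).

Conversely, let $\pi$ satisfy (S1) and (S2), and let $h\in\mathcal{R}_c$. Use (S1) to identify $R[x]/(\pi(h))$ with $R[x]/(h)$; this does not change lengths of modules, and hence does not change types. By (S2) and Proposition \ref{reflect}, the factors of $S_n(c,R)$ and $S_m(d,R)$ indexed by $h$ and $\pi(h)$ are stably equivalent. The product of these equivalences is a stable equivalence between $S_n(c,R)$ and $S_m(d,R)$.

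\smallskip
(2) Let $B$ be stably equivalent to $S_n(c,R)$. It has $\alpha(B)+\beta(B)$ non-projective simple modules, and $\alpha(B)=\alpha(S_n(c,R))$ by Corollary \ref{inv}. It suffices to prove $\beta(B)=|\mathcal{R}_c|$, since this applies to $S_n(c,R)$ as well.

By Corollary \ref{inv} and Proposition \ref{path}(2), the graph $\G(B)$ has $|\mathcal{R}_c|$ components, and two vertices $X$ and $Y$ lie in the same component if and only if $\StHom_B(X,Y)\ne 0$. Send each non-simple indecomposable projective-injective $B$-module $Q$ to the component of $Z_Q$. By Lemma \ref{prinj}, a vertex $X$ belongs to this component if and only if $Q$ is a summand of $P_0(X)$. The assignment is surjective, because for a vertex $X$ every indecomposable summand of $P_0(X)$ is injective and not simple. It is injective, because $P_0(Z_Q)=Q$ is indecomposable. Hence $\beta(B)=|\mathcal{R}_c|$. \hfill$\square$

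\begin{Rem}
Nodes cause no difficulty here because Definition \ref{graph} requires $\nu P_1(Z)$ to be projective, instead of requiring $P_1(Z)$ to be injective. The two conditions agree for centralizer matrix algebras, but only the first is invariant under all stable equivalences. For example, $R[x]/(x^2)$ is stably equivalent to the algebra of upper triangular $2\times 2$ matrices, and the Frobenius part of the latter is zero. For both algebras the graph consists of one unmarked vertex.
\end{Rem}

\end{document}
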